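\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\n}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}

\begin{document}

\title[The sharp Steklov bound under a negative curvature bound]{A Reilly type formula and the sharp Steklov bound under a negative lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hyperbolic counterpart of the Payne--Escobar estimate for the Steklov problem. If a compact manifold has sectional curvature at least $-1$ and its boundary has principal curvatures at least $\coth R$, then its first nonzero Steklov eigenvalue is at least that of the ball of radius $R$ in hyperbolic space. Equality holds only for this ball, and the estimate has an explicit remainder. Together with the theorem of Xia and Xiong for nonnegative curvature and an example in the sphere, this determines the optimal constant for every pair of lower bounds on the sectional and the principal curvatures.

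The tool is a weighted Reilly type formula in which the Hessian is corrected by a term linear in the gradient. It also gives a sharp comparison between all Steklov eigenvalues and the Laplace eigenvalues of the boundary, including the case of a horoconvex boundary.
\end{abstract}

\maketitle

\section{Introduction}

Payne proved in 1970 that the first nonzero Steklov eigenvalue $\sigma_1$ of a convex plane domain is at least the minimum of the curvature of its boundary \cite{P}. Escobar extended this to surfaces of nonnegative curvature. In higher dimensions he used Reilly's formula \cite{R} to show that $\sigma_1>c/2$ when $\Ric\ge0$ and the principal curvatures of the boundary are at least $c>0$ \cite{E1}, and he conjectured that $\sigma_1\ge c$ \cite{E2}. Xia and Xiong \cite{XX} proved this sharp bound for nonnegative sectional curvature. Under the Ricci condition alone it was recently shown to be false \cite{GH,SWW}.

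This leaves the problem of finding the sharp estimate when the lower bound for the sectional curvature is not zero. For a negative bound no sharp estimate seems to be known, even for domains in the hyperbolic space $\HH^n$. Liu and Yang \cite{LY} allow some negative sectional curvature, but they keep the condition $\Ric\ge 0$, and their estimate is an equality only on Euclidean balls. The comparison of Steklov and boundary Laplace eigenvalues in \cite{CGH} allows curvature of any sign, but it depends on two-sided curvature bounds and on the rolling radius. Related estimates on surfaces can be found in \cite{CS}, and \cite{CGGS} is a general survey.

We solve this problem in all dimensions. Below we state two integral inequalities for harmonic functions, then the lower bound for $\sigma_1$, and finally the consequences for the higher eigenvalues and for horoconvex boundaries.

Throughout, $(\Om^n,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$ with smooth nonempty boundary $\Si$, outward unit normal $\nu$ and second fundamental form $h$. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are those of the problem
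\[
\Delta f=0\ \text{ in }\Om,\qquad f_\nu=\sigma f\ \text{ on }\Si,
\]
and $0=\lambda_0\le\lambda_1\le\cdots$ are the Laplace eigenvalues of $\Si$. Our main hypothesis is that, for some $R\in(0,\infty)$,
\begin{equation}\label{hyp}
\Sect_g\ge-1\ \text{ in }\Om,\qquad h\ge(\coth R)\,g_\Si\ \text{ on }\Si.
\end{equation}
The model is the closed geodesic ball $B_R\subset\HH^n$. Its first nonzero Steklov eigenvalue and the first nonzero Laplace eigenvalue of its boundary are
\begin{equation}\label{model}
\sigma(R)=\frac{\sinh^{n-1}R}{\int_0^R\sinh^{n-1}t\,dt}-(n-1)\coth R,\qquad \lambda(R)=\frac{n-1}{\sinh^2R}.
\end{equation}

\begin{theo}\label{thm int}
Let $\Om$ satisfy \eqref{hyp}. Then every harmonic function $f$ which is smooth up to $\Si$ satisfies
\begin{align}
\int_\Si f_\nu^2&\ge\sigma(R)\int_\Om|\n f|^2,\label{int1}\\
\int_\Si|\n_\Si f|^2&\ge\frac{\lambda(R)}{\sigma(R)}\int_\Om|\n f|^2.\label{int2}
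\end{align}
\end{theo}

Both are equalities for the first Steklov eigenfunctions of $B_R$. A stronger form, Theorem \ref{thm gen}, keeps track of the inradius
\[
D=\max_\Om\operatorname{dist}(\cdot,\Si),
\]
which satisfies $D\le R$ under \eqref{hyp}. It yields our main result.

\begin{theo}[Escobar type inequality]\label{thm main}
Let $\Om$ satisfy \eqref{hyp}. Then
\[
\sigma_1(\Om)\ge\sigma_1(B_R),
\]
with equality if and only if $\Om$ is isometric to $B_R$. More precisely,
\begin{equation}\label{remainder}
\sigma_1(\Om)\ge\sigma_1(B_R)+\tanh\frac R2\,\left(\frac{\sinh(R-D)}{\sinh R}\right)^{n}.
\end{equation}
\end{theo}

For $K,c\in\mathbb R$, let $\mathcal S_n(K,c)$ be the infimum of $\sigma_1(\Om)$ over all $\Om^n$ with $\Sect_g\ge K$ and $h\ge c\,g_\Si$. We can now give its value in every case.

\begin{coro}\label{coro opt}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $K\le0$ and $c>\sqrt{-K}$, then $\mathcal S_n(K,c)$ is the first nonzero Steklov eigenvalue of the geodesic ball with principal curvatures $c$ in the simply connected space form of curvature $K$. This ball is the only minimizer.
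\item[(ii)] If $K>0$ and $c>0$, then $\mathcal S_n(K,c)=c$, and there is no minimizer.
\item[(iii)] In all other cases $\mathcal S_n(K,c)=0$.
\end{enumerate}
\end{coro}

The case $K=0$ of (i) and the lower bound in (ii) are the theorem of Xia and Xiong. By (ii), comparison with the model ball is false in positive curvature.

\begin{rema}\
\begin{enumerate}
\item[(a)] With $c=\coth R$, Theorem \ref{thm main} gives $\sigma_1\ge\sqrt{c^2-1}$ for $n=2$. For $n=3$ it gives
\[
\sigma_1\ge\frac{2(R\coth R-1)}{\sinh R\cosh R-R}.
\]
\item[(b)] By \eqref{remainder}, near equality forces the inradius to be close to $R$. There is no such statement in $\mathbb R^n$: as observed in \cite{W}, smoothed intersections of two unit balls have $\sigma_1$ arbitrarily close to $1$ while their inradius stays away from $1$. We do not claim that the exponent $n$ is optimal.
\item[(c)] The proof uses $\Ric\ge-(n-1)$, and it uses the sectional bound only for planes containing the direction of a shortest geodesic to $\Si$. The Ricci bound alone is not enough. Indeed, rescale the three-dimensional example of \cite{GH} so that its least principal curvature is $\coth R$. It has $\Ric>0$ and $\sigma_1=\theta\coth R$ with a fixed $\theta<1$, whereas $\sigma(R)\tanh R\to1$ as $R\to0$.
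\end{enumerate}
\end{rema}

We turn to upper bounds. In nonnegative curvature, sharp estimates of $\sigma_j$ by $\lambda_j$ are due to Wang and Xia \cite{WX} (for $j=1$), to Karpukhin \cite{Kar} and to Xia and Xiong \cite{XX}. Inequality \eqref{int2} gives the hyperbolic version.

\begin{theo}\label{thm lap}
Let $\Om$ satisfy \eqref{hyp}. Then for every $j\ge1$,
\begin{equation}\label{lap}
\sigma_j\le\frac{\sigma(R)}{\lambda(R)}\,\lambda_j.
\end{equation}
If equality holds for some $j\ge1$, then $\Om$ is isometric to $B_R$. On $B_R$, equality holds for $1\le j\le n$.
\end{theo}

The argument also covers the borderline case $R=\infty$.

\begin{theo}\label{thm horo}
Suppose that $\Sect_g\ge-1$ and that $\Si$ is horoconvex, that is, $h\ge g_\Si$. Then $\sigma_1\ge e^{-nD}$. If $n\ge4$, then
\[
\lambda_j>(n-3)\,\sigma_j\qquad\text{for all }j\ge1,
\]
and the constant $n-3$ cannot be increased.
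\end{theo}

Let us compare the method with earlier ones. Xia and Xiong combine the weighted Reilly formula of Qiu and Xia \cite{QX} with a Pohozaev identity \cite{PS,X}, using a weight which is a function of the distance to $\Si$. They then discard the term $|\n^2f|^2$. This loses nothing on a Euclidean ball, where the first eigenfunctions are linear, but it does on $B_R$. We follow them in the use of the distance function and of the Hessian comparison theorem. Weighted Reilly formulas with a corrected Hessian are due to Qiu and Xia \cite{QX} and to Li and Xia \cite{LX}, where the correction is a multiple of $f$. Our correction is linear in $\n f$, and it treats the directions normal and tangent to the parallel hypersurfaces of $\Si$ differently. Its two coefficients solve a system of Riccati equations. The inequalities needed for the curvature terms to have the right sign turn out to be preserved by this system.

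Section \ref{sec2} collects facts about the distance function and about geodesic balls. Section \ref{sec3} contains the formula and the proof of Theorem \ref{thm int}. Theorem \ref{thm main} and Corollary \ref{coro opt} are proved in Section \ref{sec4}, and Theorems \ref{thm lap} and \ref{thm horo} in Section \ref{sec5}.

\section{Notations and preliminaries}\label{sec2}

We put $m=n-1$. The symbols $\n$, $\Delta$, $\n^2$ refer to $g$, and $\n_\Si$ to the induced metric $g_\Si$. Our sign convention is $h(Y,Z)=\langle\n_Y\nu,Z\rangle$. Vectors are identified with $1$-forms, and symmetric $2$-tensors with endomorphisms. Measures are omitted from integrals.

\subsection{The distance to the boundary}
Let $d=\operatorname{dist}(\cdot,\Si)$. The cut locus $\mathcal C$ of $\Si$ is a compact null set in the interior of $\Om$, and $d$ is smooth on $\Om_0=\Om\setminus\mathcal C$. If $\tau(z)$ is the cut distance of $z\in\Si$, then $(z,t)\mapsto\exp_z(-t\nu)$ is a diffeomorphism from $\{0\le t<\tau(z)\}$ onto $\Om_0$. Moreover, $d$ is locally semiconcave in the interior of $\Om$, see \cite{MM}. We also need the following theorem.

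\begin{theo}[Kasue \cite{K2}]\label{kasue}
If $\Ric\ge-m$ and $\tr h\ge m\coth R$, then $D\le R$, with equality if and only if $\Om$ is isometric to $B_R$.
\end{theo}

In this section and the next we assume $\Sect_g\ge-1$ and work in one of two settings.
\begin{enumerate}
\item[(A)] $h\ge(\coth R)g_\Si$ and $D<R$. We put $r_0=R-D$, $r_1=R$ and $k(r)=\coth r$.
\item[(B)] $h\ge g_\Si$. We put $r_0=0$, $r_1=D$ and $k(r)\equiv1$.
\end{enumerate}
In both, $k$ is smooth on $[r_0,r_1]$ and
\[
k'=1-k^2,\qquad k\ge1,\qquad h\ge k(r_1)g_\Si.
\]
Define $\rho=r_1-d:\Om\to[r_0,r_1]$. On $\Om_0$ let $N=\n\rho$, so that $\n_NN=0$, and $N=\nu$ on $\Si$. A function on $[r_0,r_1]$ is regarded as a function on $\Om$ by composition with $\rho$.

Along an inward normal geodesic with arclength $t$, the operator $L=\n N$ on $N^\perp$ satisfies $\partial_tL\ge L^2-I$ and $L(0)\ge k(r_1)I$. The function $\kappa(t)=k(r_1-t)$ satisfies $\partial_t\kappa=\kappa^2-1$. The Riccati comparison theorem (see \cite{HK,K1}) therefore gives, on $\Om_0$,
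\begin{equation}\label{S}
S:=\n^2\rho-k\,(g-N\otimes N)\ge0,\qquad S(N,\cdot)=0.
\end{equation}

\subsection{Integration across the cut locus}
The following lemma says that $\mathcal C$ contributes with a favorable sign to the two kinds of divergence that we shall meet.

\begin{lemm}\label{lem cut}
The function $|\n^2\rho|$ is integrable on $\Om_0$, and the following hold.
\begin{enumerate}
\item[(i)] Let $P\ge0$ be a symmetric $2$-tensor which is Lipschitz on $\Om$ and smooth on $\Om_0$. Then
\[
\int_{\Om_0}\dv(PN)\le\int_\Si P(\nu,\nu).
\]
\item[(ii)] Let $G\ge0$ be a smooth function on $\Om_0$ such that $G$ and $N(G)$ are bounded. Then
\[
\int_{\Om_0}\dv(GN)\le\int_\Si G.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
In a small interior chart with coordinates $\xi$, the function $\rho+C|\xi|^2$ is convex for some constant $C$. So the distributions $\partial_i\partial_j\rho$ form a matrix-valued Radon measure which is bounded below by $-2C\delta_{ij}\,d\xi$. On $\Om_0$ this measure is given by the classical second derivatives, which are therefore locally integrable. Its restriction $M_{ij}$ to the null set $\mathcal C$ is nonnegative. Since $\rho$ is smooth near $\Si$, the first assertion follows.

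The coefficients $P^{ij}$ are Lipschitz. Hence the distributional divergence of $PN=P^{ij}\partial_j\rho\,\partial_i$ is the sum of its classical divergence on $\Om_0$ and of the nonnegative measure $\sqrt{\det g}\,P^{ij}M_{ij}$. Let $\zeta\ge0$ be smooth, compactly supported in the interior of $\Om$ and equal to $1$ near $\mathcal C$. Testing with $\zeta$ gives $\int_{\Om_0}\dv(\zeta PN)\le0$. Adding the divergence theorem for the smooth field $(1-\zeta)PN$, we obtain (i).

For (ii), note that $\dv(GN)=N(G)+G\Delta\rho$ is integrable. In the coordinates $(z,t)$ the volume element is $J\,dt\,dz$ with $J(z,0)=1$, and $N=-\partial_t$. So $J\dv(GN)=-\partial_t(GJ)$, and for $t_1<\tau(z)$,
\[
\int_0^{t_1}J\dv(GN)\,dt=G(z)-(GJ)(z,t_1)\le G(z).
\]
Let $t_1\to\tau(z)$ and integrate over $z\in\Si$.
\end{proof}

\subsection{Geodesic balls in $\HH^n$}
Write $s=\sinh r$ and let
\[
a(r)=s^{-m}\int_0^r\sinh^mt\,dt.
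\]
Then $a'+m(\coth r)a=1$, and so
\begin{equation}\label{a}
a''+m(\coth r)\,a'=m\,s^{-2}a.
\end{equation}
In polar coordinates $(r,\omega)$, the harmonic functions $a(r)\omega_i$, $1\le i\le n$, are the first Steklov eigenfunctions of every ball centered at the origin, see for example \cite{BS}. This gives \eqref{model}. Put
\[
\phi_0=\frac{a'}{a}=\sigma(r),\qquad\psi_0=\frac1{s^2\phi_0}=\frac{\lambda(r)}{m\,\sigma(r)}.
\]
By \eqref{a},
\begin{equation}\label{ric0}
\begin{aligned}
\phi_0'&=-\phi_0^2-m(\coth r)\phi_0+ms^{-2},\\
\psi_0'&=-m\psi_0^2+(m-2)(\coth r)\psi_0+s^{-2}.
\end{aligned}
\end{equation}

\begin{lemm}\label{lem ball}
For $r>0$ we have $0<\phi_0\le1/\sinh r$ and $\psi_0\le\coth r$. If $n\ge4$, then $\lambda(r)/\sigma(r)\to n-3$ as $r\to\infty$.
\end{lemm}

\begin{proof}
Let $C=\cosh r$. The first assertions amount to $1/(sC)\le\phi_0\le1/s$. By \eqref{model}, this is equivalent to
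\[
\frac{s^n}{1+mC}\le\int_0^r\sinh^mt\,dt\le\frac{s^nC}{1+mC^2}.
\]
All three expressions vanish at $r=0$. Their derivatives are, in order,
\[
s^m\Big(1-\frac{(m-1)(C-1)}{(1+mC)^2}\Big),\qquad s^m,\qquad s^m\Big(1+\frac{2s^2}{(1+mC^2)^2}\Big),
\]
and the inequalities follow.

As $r\to\infty$ we have $a\to1/m$, and $(s^ma')'=ms^{m-2}a$ by \eqref{a}. For $m\ge3$ this gives $s^2a'\to1/(m-2)$. Hence $\lambda(r)/\sigma(r)=ma/(s^2a')\to m-2$.
\end{proof}

\section{A Reilly type formula}\label{sec3}

Let $\al,\be$ be the solution of
\begin{equation}\label{ode}
\left\{
\begin{aligned}
\al'&=m+\al^2-\al\be-nk\al+k\be,\\
\be'&=1+m\be^2-\al\be-nk\be+k\al,
\end{aligned}
\right.
\qquad\al(r_0)=\be(r_0)=0,
\end{equation}
and put
\[
\phi=k-\al,\qquad\psi=k-\be,\qquad\delta=\phi\psi+1-k^2.
\]
Substituting in \eqref{ode} and using $k'=1-k^2$, we find
\begin{align}
\phi'&=-\phi(\phi+m\be)-(m-1)\delta=-\phi^2-mk\phi+m(k^2-1)+\delta,\label{phi}\\
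\psi'&=\psi\big((m-2)k+\phi-m\psi\big)=-m\psi^2+(m-2)k\psi+(k^2-1)+\delta,\label{psi}\\
\delta'&=-\big(2k+(m-1)\psi\big)\delta,\qquad\delta(r_0)=1.\label{delta}
\end{align}

\begin{lemm}\label{lem ode}
The solution of \eqref{ode} exists on $[r_0,r_1]$ and satisfies
\[
\delta>0,\qquad0<\phi\le k,\qquad0<\psi\le k,\qquad0\le\be\le\al\le n\be.
\]
\end{lemm}

\begin{proof}
We work on the maximal interval of existence. By \eqref{delta} we have $\delta>0$, so $\phi\psi>k^2-1\ge0$. As $\phi$ and $\psi$ are positive at $r_0$, they remain positive.

Next, write \eqref{ode} as
\[
\al'=m+(\al-nk)\al+\phi\be,\qquad\be'=1+(m\be-nk)\be+\psi\al.
\]
Both functions are positive just after $r_0$. At a first later zero of one of them the other would be nonnegative, so the vanishing one would have derivative at least $1$. This is impossible. Thus $0\le\al,\be<k$, and the solution exists on all of $[r_0,r_1]$.

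Since $0<\delta=1-k\be-\al\psi$ and $k\ge1$, we also have $\be<1$. Finally, \eqref{ode} gives
\begin{align*}
(\al-\be)'&=\big(\al+\be-(n+1)k\big)(\al-\be)+(m-1)(1-\be^2),\\
(n\be-\al)'&=\big(\al+(m+n)\be-2nk\big)(n\be-\al)+(1-\be^2)+(n^2-1)\be\psi.
\end{align*}
These are linear equations for $\al-\be$ and $n\be-\al$ with zero initial values and nonnegative inhomogeneous terms. So both functions are nonnegative.
\end{proof}

Let $f$ be harmonic and smooth up to $\Si$. On $\Om_0$ we write
\[
X=\n f,\qquad u=\langle X,N\rangle,\qquad T=X-uN,
\]
and we define the corrected Hessian
\begin{equation}\label{E}
E=\n^2f+\al\,(T\otimes N+N\otimes T)+\be u\,(nN\otimes N-g).
\end{equation}
The form of $E$ comes from the model. If $\al,\be$ are replaced by $\coth r-\phi_0$ and $\coth r-\psi_0$, then $E$ vanishes for $f=a(r)\omega_i$ on $B_R$. The weights $V$ and $U$ are the solutions of
\begin{equation}\label{VU}
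V'=(\al+\be)V-\frac1\phi,\qquad U'=(\al+\be)U-\frac1{m\psi},\qquad V(r_1)=U(r_1)=0.
\end{equation}
They are nonnegative on $[r_0,r_1]$, because $\phi$ and $\psi$ are positive.

\begin{theo}[General integral inequalities]\label{thm gen}
In either of the settings {\rm(A)} and {\rm(B)},
\begin{align}
\frac1{\phi(r_1)}\int_\Si f_\nu^2&\ge\int_\Om\big(|\n f|^2+V|E|^2\big),\label{gen1}\\
\frac1{m\psi(r_1)}\int_\Si|\n_\Si f|^2&\ge\int_\Om\big(|\n f|^2+U|E|^2\big).\label{gen2}
\end{align}
\end{theo}

The proof rests on a Reilly type identity and two Pohozaev type identities.

\begin{prop}\label{prop id}
Let $F=(n\be-\al)u^2+\al|T|^2$ and
\[
\mathcal R=\Ric(X,X)+m|X|^2+(\al-\be)S(T,T)+F\tr S.
\]
Then on $\Om_0$,
\begin{align}
\dv(EX)&=|E|^2-(\al+\be)E(X,N)+\mathcal R,\label{id0}\\
\dv\frac{uX}{\phi}&=|X|^2+\frac{E(X,N)+S(T,T)}{\phi}+\frac{(m-1)\delta u^2}{\phi^2},\label{id1}\\
\dv\frac{|X|^2N-uX}{m\psi}&=|X|^2+\frac{E(X,N)+|X|^2\tr S-S(T,T)}{m\psi}.\label{id2}
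\end{align}
\end{prop}

\begin{proof}
Put $A=\n^2f(N,N)$ and $B=\n^2f(T,N)$. Then $\n^2f(X,N)=uA+B$, and since $\n_NN=0$,
\begin{equation}\label{Nder}
N(u)=A,\qquad N(|T|^2)=2B.
\end{equation}
From \eqref{E} and $\Delta f=0$ we get
\begin{align}
EX&=\n_XX+(\al-\be)uX+FN,\label{EX}\\
E(X,N)&=uA+B+m\be u^2+\al|T|^2,\label{EXN}\\
|E|^2&=|\n^2f|^2+2n\be uA+4\al B+mn\be^2u^2+2\al^2|T|^2.\label{E2}
\end{align}
By \eqref{S} we have $\dv N=mk+\tr S$, and
\begin{align}
\dv(uX)&=uA+B+k|T|^2+S(T,T),\label{d1}\\
\dv(|X|^2N)&=2(uA+B)+(mk+\tr S)|X|^2.\label{d2}
\end{align}

Bochner's formula says that $\dv(\n_XX)=|\n^2f|^2+\Ric(X,X)$. Taking the divergence of \eqref{EX} with the help of \eqref{Nder} and \eqref{d1}, we obtain
\begin{align*}
\dv(EX)={}&|\n^2f|^2+\Ric(X,X)+(\al-\be)S(T,T)+F\tr S\\
&+(2n\be-\al-\be)uA+(3\al-\be)B\\
&+m\big(\be'+nk\be-k\al\big)u^2+\big(\al'+nk\al-k\be\big)|T|^2.
\end{align*}
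By \eqref{ode}, the last line equals
\[
m|X|^2+m(m\be^2-\al\be)u^2+(\al^2-\al\be)|T|^2.
\]
On the other hand, \eqref{EXN} and \eqref{E2} give
\begin{align*}
|E|^2-(\al+\be)E(X,N)={}&|\n^2f|^2+(2n\be-\al-\be)uA+(3\al-\be)B\\
&+m(m\be^2-\al\be)u^2+(\al^2-\al\be)|T|^2.
\end{align*}
This proves \eqref{id0}.

Next we eliminate $uA+B$ from \eqref{d1} and \eqref{d2} by means of \eqref{EXN}:
\begin{align*}
\dv(uX)={}&E(X,N)-m\be u^2+\phi|T|^2+S(T,T),\\
\dv(|X|^2N-uX)={}&E(X,N)+m\psi u^2+\big((m-2)k+\phi\big)|T|^2\\
&+|X|^2\tr S-S(T,T).
\end{align*}
The $N$-components of these two vector fields are $u^2$ and $|T|^2$. By \eqref{phi} and \eqref{psi},
\[
\Big(\frac1\phi\Big)'=1+\frac{m\be}{\phi}+\frac{(m-1)\delta}{\phi^2},\qquad\Big(\frac1\psi\Big)'=m-\frac{(m-2)k+\phi}{\psi}.
\]
The product rule now gives \eqref{id1} and \eqref{id2}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm gen}.}
By Lemma \ref{lem ode} we have $F\ge0$ and $\al-\be\ge0$. Together with \eqref{S} and $\Ric\ge-m$, this shows that $\mathcal R\ge0$. Also $0\le S(T,T)\le|X|^2\tr S$. Consider the vector fields
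\[
Z_1=V\,EX+\frac{uX}{\phi},\qquad Z_2=U\,EX+\frac{|X|^2N-uX}{m\psi}.
\]
By Proposition \ref{prop id}, the coefficients of $E(X,N)$ in $\dv Z_1$ and $\dv Z_2$ are
\[
V'-(\al+\be)V+\frac1\phi\qquad\text{and}\qquad U'-(\al+\be)U+\frac1{m\psi}.
\]
They vanish by \eqref{VU}. All the other terms are nonnegative, so on $\Om_0$,
\begin{equation}\label{divZ}
\dv Z_1\ge|X|^2+V|E|^2,\qquad\dv Z_2\ge|X|^2+U|E|^2.
\end{equation}

To integrate, we use \eqref{EX} to write
\[
Z_1=V\n_XX+P_1N+VFN,\qquad Z_2=U\n_XX+P_2N+UFN,
\]
where
\begin{align*}
P_1&=\Big((\al-\be)V+\frac1\phi\Big)X\otimes X,\\
P_2&=(\al-\be)U\,X\otimes X+\frac{|X|^2g-X\otimes X}{m\psi}.
\end{align*}
The fields $V\n_XX$ and $U\n_XX$ are Lipschitz on $\Om$ and vanish on $\Si$, so their divergences integrate to zero. The tensors $P_1,P_2$ are nonnegative, Lipschitz on $\Om$ and smooth on $\Om_0$. The functions $VF$ and $UF$ are nonnegative, bounded and zero on $\Si$, and their $N$-derivatives are bounded by \eqref{Nder}. Hence Lemma \ref{lem cut} gives
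\[
\int_{\Om_0}\dv Z_i\le\int_\Si P_i(\nu,\nu),\qquad i=1,2.
\]
On $\Si$ we have $P_1(\nu,\nu)=f_\nu^2/\phi(r_1)$ and $P_2(\nu,\nu)=|\n_\Si f|^2/(m\psi(r_1))$. In view of \eqref{divZ}, the theorem follows.
\qed

\medskip

It remains to compare the constants with those of the ball.

\begin{lemm}\label{lem comp}
In setting {\rm(A)},
\[
\phi(R)\ge\sigma(R)+\tanh\frac R2\,\left(\frac{\sinh(R-D)}{\sinh R}\right)^n,\qquad m\psi(R)>\frac{\lambda(R)}{\sigma(R)}.
\]
\end{lemm}

\begin{proof}
Write $s=\sinh r$ and $s_0=\sinh r_0$, so that $k=s'/s$ and $k^2-1=s^{-2}$. Since $\psi\le k$, \eqref{delta} gives $\delta'\ge-nk\delta$. Therefore $\delta\ge(s_0/s)^n$.

Let $w=\phi-\phi_0$. By \eqref{ric0}, \eqref{phi} and Lemma \ref{lem ball},
\[
w'=-(\phi+\phi_0+mk)w+\delta,\qquad w(r_0)\ge\frac{\cosh r_0-1}{s_0}>0.
\]
So $w>0$. As $\phi,\phi_0\le k$, it follows that $w'\ge-(n+1)kw+\delta$, and hence $(s^{n+1}w)'\ge s_0^n\,s$. Integrating from $r_0$ to $R$, we obtain
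\[
w(R)\sinh^{n+1}R\ge s_0^n(\cosh r_0-1)+s_0^n(\cosh R-\cosh r_0)=s_0^n(\cosh R-1).
\]
This is the first inequality.

Similarly, \eqref{ric0} and \eqref{psi} give
\[
(\psi-\psi_0)'=\big((m-2)k-m\psi-m\psi_0\big)(\psi-\psi_0)+\delta,
\]
and $\psi(r_0)=\coth r_0\ge\psi_0(r_0)$ by Lemma \ref{lem ball}. Since $\delta>0$ and $r_0<R$, we conclude that $\psi(R)>\psi_0(R)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm int}.}
For every $R'>R$, hypothesis \eqref{hyp} also holds with $R'$ in place of $R$, and $D<R'$ by Theorem \ref{kasue}. So we are in setting (A) with radius $R'$. Theorem \ref{thm gen} and Lemma \ref{lem comp} give \eqref{int1} and \eqref{int2} for $R'$. Now let $R'\to R$.
\qed

\section{Escobar type inequality}\label{sec4}

If $f$ is an eigenfunction for $\sigma_1$, then
\[
\int_\Si f_\nu^2=\sigma_1^2\int_\Si f^2=\sigma_1\int_\Om|\n f|^2>0.
\]
So in either of the settings (A) and (B), inequality \eqref{gen1} yields
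\begin{equation}\label{sig}
\sigma_1\ge\phi(r_1).
\end{equation}

\noindent{\it Proof of Theorem \ref{thm main}.}
If $D=R$, then $\Om$ is isometric to $B_R$ by Theorem \ref{kasue}, and \eqref{remainder} is an equality. Otherwise we are in setting (A), and \eqref{remainder} follows from \eqref{sig} and Lemma \ref{lem comp}. In this case the remainder is positive, so $\sigma_1(\Om)>\sigma_1(B_R)$.
\qed

\medskip

\noindent{\it Proof of Corollary \ref{coro opt}.}
We use the theorem of Xia and Xiong \cite[Theorem 1.1]{XX}: if $\Sect_g\ge0$ and $h\ge c\,g_\Si>0$, then $\sigma_1\ge c$, with equality only for the Euclidean ball of radius $1/c$. This is (i) for $K=0$. For $K<0$, (i) is Theorem \ref{thm main} after scaling.

For (ii) we scale so that $K=1$ and write $c=\cot R$ with $0<R<\pi/2$. The theorem just quoted gives $\sigma_1>c$. We show that $c$ is approached by small lenses in the unit sphere $\mathbb S^n\subset\mathbb R^{n+1}$. Lenses are used in a similar way in $\mathbb R^n$ in \cite{W}.

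For $0<t<R$ and $\xi\in\mathbb S^n$, put
\[
p_\pm=\cos t\,e_{n+1}\pm\sin t\,e_n,\qquad G_\pm(\xi)=1-\langle p_\pm,\xi\rangle,\qquad f(\xi)=\xi_1.
\]
Let $\mathcal L=\{\max(G_+,G_-)\le1-\cos R\}$ be the intersection of the balls of radius $R$ about $p_+$ and $p_-$. On $\mathcal L$ we have
\begin{equation}\label{G}
\n^2G_\pm=(1-G_\pm)g\ge(\cos R)g,\qquad|\n G_\pm|\le\sin R.
\end{equation}
Since $\langle\n G_\pm,\n f\rangle=(1-G_\pm)f$, both faces of $\mathcal L$ satisfy $f_\nu=cf$. As $\Delta f=-nf$, integration by parts gives
\[
\int_{\mathcal L}|\n f|^2=c\int_{\partial\mathcal L}f^2+n\int_{\mathcal L}f^2.
\]
On $\mathcal L$ we have $\xi_{n+1}\cos t\ge\cos R$. Hence $f^2\le\varepsilon:=1-\cos^2R/\cos^2t$ and $|\n f|^2=1-f^2\ge1-\varepsilon$. Therefore
\begin{equation}\label{lens}
\Big(1-\frac{n\varepsilon}{1-\varepsilon}\Big)\int_{\mathcal L}|\n f|^2\le c\int_{\partial\mathcal L}f^2,\qquad\text{and }\varepsilon\to0\text{ as }t\to R.
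\end{equation}

We now round off the edge. Let $\chi$ be a smooth, even, convex function with $\chi(y)=|y|$ for $|y|\ge\eta$. Then $|\chi'|\le1$ and $|y|\le\chi(y)\le|y|+\eta$. Define
\[
G=\tfrac12\big(G_++G_-+\chi(G_+-G_-)\big),\qquad\Om_\eta=\{G\le1-\cos R\}\subset\mathcal L.
\]
At each point $\n G$ is a convex combination of $\n G_+$ and $\n G_-$, and $\n^2G$ is at least the same combination of their Hessians. By \eqref{G}, $\n^2G\ge(\cos R)g$ and $|\n G|\le\sin R$ on the convex set $\mathcal L$. For small $\eta$ we have $G(e_{n+1})<1-\cos R$. So $\Om_\eta$ is a smooth convex domain, and on its boundary
\[
h=\frac{\n^2G}{|\n G|}\ge c\,g.
\]
By symmetry, $f$ has mean zero on $\partial\Om_\eta$. Moreover, $\partial\Om_\eta$ contains the part of $\partial\mathcal L$ where $|G_+-G_-|\ge\eta$. Using $f$ as a test function, we get
\[
\limsup_{\eta\to0}\sigma_1(\Om_\eta)\le\frac{\int_{\mathcal L}|\n f|^2}{\int_{\partial\mathcal L}f^2}.
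\]
Letting $t\to R$ and using \eqref{lens} proves (ii).

It remains to prove (iii). If $K>0$ and $c\le0$, then $\mathcal S_n(K,c)\le\mathcal S_n(K,c')=c'$ for every $c'>0$. If $K\le0$ and $c\le\sqrt{-K}$, then all geodesic balls in the space form of curvature $K$ are admissible. Their first nonzero Steklov eigenvalue tends to zero as the radius tends to infinity, by Lemma \ref{lem ball} when $K<0$ and by scaling when $K=0$.
\qed

\section{Steklov--Laplace inequality and horoconvex boundaries}\label{sec5}

Suppose that, for some constant $b>0$,
\begin{equation}\label{b}
\int_\Si|\n_\Si f|^2\ge b\int_\Om|\n f|^2\qquad\text{for all harmonic }f.
\end{equation}
Take orthonormal Laplace eigenfunctions of $\Si$ for $\lambda_0,\dots,\lambda_j$. Their harmonic extensions span a space of dimension $j+1$ on which $b\int_\Om|\n f|^2\le\lambda_j\int_\Si f^2$. The min-max principle then gives
\begin{equation}\label{minmax}
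b\,\sigma_j\le\lambda_j.
\end{equation}

\noindent{\it Proof of Theorem \ref{thm lap}.}
By \eqref{int2} we may take $b=\lambda(R)/\sigma(R)$, which proves \eqref{lap}. If $\Om$ is not isometric to $B_R$, then we are in setting (A). By \eqref{gen2} we may take $b=m\psi(R)$, which is strictly larger by Lemma \ref{lem comp}. Since $\sigma_j>0$ for $j\ge1$, inequality \eqref{lap} is then strict. On $B_R$ we have $\sigma_j=\sigma(R)$ and $\lambda_j=\lambda(R)$ for $1\le j\le n$.
\qed

\medskip

\noindent{\it Proof of Theorem \ref{thm horo}.}
We are in setting (B), where $k\equiv1$ and $\delta=\phi\psi$. Since $\psi\le1$, we have $\phi\ge\delta$, and \eqref{delta} gives $\delta'\ge-n\delta$. So by \eqref{sig},
\[
\sigma_1\ge\phi(D)\ge\delta(D)\ge e^{-nD}.
\]

Next let $v=m\psi-(m-2)$. By \eqref{psi},
\[
v'=-m\psi\,v+m\delta,\qquad v(0)=2.
\]
Hence $v>0$, that is, $m\psi(D)>n-3$. By \eqref{gen2}, inequality \eqref{b} holds with $b=m\psi(D)$, and \eqref{minmax} gives $\lambda_j>(n-3)\sigma_j$ for $j\ge1$. Finally, every ball $B_R$ has horoconvex boundary. For $n\ge4$, Lemma \ref{lem ball} shows that the ratio $\lambda_1/\sigma_1$ of $B_R$ tends to $n-3$ as $R\to\infty$. So the constant is optimal.
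\qed

\end{document}
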